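\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[SSF asymptotics by a commutator argument]
{A short proof of the spectral shift asymptotics for slowly perturbed
periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dimassi and Zerzeri on the pointwise
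expansion in powers of $h$ of the derivative of the spectral shift function
$\xi_h$ of the pair $(P_0+\varphi(hx),P_0)$. Here $P_0=-\Delta+V$ is periodic
and $\varphi=\cO(|x|^{-\delta})$, $\delta>n$. A positive commutator with a
finite difference operator and the cyclicity of the trace show that
$h^n\xi_h'$ is bounded in $C^\infty$. This bound turns the weak expansion into
a pointwise one. The proof uses no effective Hamiltonian, pseudodifferential
calculus, limiting absorption principle or parametrix, and it applies under a
general non-trapping condition. An appendix shows that a Laplacian printed in
one of the original hypotheses has to be read as a Hessian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this note is the behaviour, as $h\searrow0$, of the spectral
shift function of the pair
\begin{equation}
P(h)=P_0+\varphi(hx),\qquad P_0=-\Delta+V(x),
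\end{equation}
acting in $L^2(\R^n)$ with domain $H^2(\R^n)$. Both potentials are real and
smooth, $V$ is invariant under a lattice $\Gamma$, and $\varphi$ is a symbol of
order $-\delta<-n$. The spectral shift function (SSF) $\xi_h$ is determined, up
to a constant, by
\begin{equation}\label{ssf}
\langle\xi_h',f\rangle=-\tr\big[f(P(h))-f(P_0)\big],\qquad f\in C_0^\infty(\R).
\end{equation}
It goes back to Lifshits and Kre\u{\i}n; see the survey \cite{BY}.

For $V=0$, Robert and Tamura \cite{RT} proved that $\xi_h'$ has a complete
pointwise expansion at non-trapping energies, by means of resolvent estimates
and a long-time parametrix. Proofs without the parametrix were given by Dimassi
and Zerzeri \cite{DZ12}, by Dimassi and Fujii\'e \cite{DF} and, for systems, by
Assal, Dimassi and Fujii\'e \cite{ADF}. This stationary method expands a
regularization of $\xi_h'$ with the $h$-pseudodifferential calculus, and then
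removes the regularization.

For $V\ne0$, weak trace expansions are found in \cite{Di93,DZ03}. Dimassi
\cite{Di05} obtained the pointwise expansion
\begin{equation}\label{exp}
\xi_h'(\mu)\sim h^{-n}\sum_{j\ge0}\gamma_j(\mu)h^j
\end{equation}
for analytic $\varphi$, away from resonances. The main theorem of Dimassi and
Zerzeri \cite[Theorem 2.3]{DZ} gives \eqref{exp} for smooth $\varphi$; see also
\cite{DD} for oscillating perturbations. The proof in \cite{DZ} has three
layers. A Grushin problem \cite{GMS} reduces $P(h)$ to an energy-dependent
pseudodifferential operator, a limiting absorption principle is proved for this
operator, and the Robert--Tamura method is applied to it. The stationary method
offers an alternative to the last layer.

We prove \eqref{exp} by working with $P(h)$ itself, and we need none of the
three layers. The main step is the bound $\xi_h^{(m)}=\cO(h^{-n})$, with the
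same power of $h$ for all $m$. It is obtained by differentiating one trace with
respect to one parameter. Given this bound, \eqref{exp}, its derivatives and
the smoothness of the $\gamma_j$ all follow from the weak expansion, which we
also prove. We take for granted only textbook facts, chiefly the Floquet
decomposition, the Helffer--Sj\"ostrand formula and the basic properties of the
trace.

Several ingredients are borrowed. The positive commutator method is Mourre's
\cite{Mo}, and the truncated deformation \eqref{Q} is that of Jensen, Mourre
and Perry \cite{JMP}, who apply it to weighted resolvents. The near invariance
of a trace under an approximate complex deformation underlies the stationary
method of \cite[Chapter 12]{DS} and \cite{DZ12,DF,ADF}, which is the closest
earlier argument. Deformations and commutators along a vector field in the
quasi-momentum appear in \cite{Ge,GN,Di02,DZ03}. What we add is their
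combination into a bound with no loss in $h$, and a choice of conjugate
operator for which all the commutators are elementary.

{\sl Plan of the paper.} Section \ref{statements} contains the notation
(Subsection \ref{prelim}), the theorems (Subsection \ref{results}) and a sketch
of the argument (Subsection \ref{outline}). Section \ref{proofs} contains the
proofs. Appendix \ref{app}, which the proofs do not use, justifies our reading
of one hypothesis of \cite{DZ}.

\section{Statements}\label{statements}

\subsection{Preliminaries}\label{prelim}

Let $\Gamma^*$ be the dual lattice, let $E$ and $E^*$ be bounded fundamental
domains of $\Gamma$ and $\Gamma^*$, and put $\T=\R^n/\Gamma$,
$\T^*=\R^n/\Gamma^*$. We write $D=-i\nabla$ and $\tau_\gamma u(x)=u(x+\gamma)$
for $\gamma\in\Gamma$. The Floquet decomposition \cite[Section XIII.16]{RS}
identifies $L^2(\R^n)$ with $\int^\oplus_{E^*}L^2(\T)\,dk$. The fibres of $D$,
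$\tau_\gamma$ and $P_0$ are
\[
D_y+k,\qquad e^{i\gamma\cdot k},\qquad P_0(k)=(D_y+k)^2+V(y).
\]
The eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\cdots$ of $P_0(k)$ are
continuous on $\T^*$ and tend to $+\infty$ uniformly. Where $\lambda_p(k)$ is
simple it is smooth, and a normalized eigenfunction $\Phi$ satisfies
\begin{equation}\label{FH}
2\langle(D_y+k)\Phi,\Phi\rangle=\nabla\lambda_p(k).
\end{equation}
The integrated density of states is
$\rho(\mu)=(2\pi)^{-n}\sum_p|\{k\in E^*;\ \lambda_p(k)\le\mu\}|$.
The energy shell and the Hamilton field of the $p$th band are
\[
\Sigma_p(\mu)=\{(k,r)\in\T^*\times\R^n;\ \lambda_p(k)+\varphi(r)=\mu\},\qquad
\cH_p=\nabla\lambda_p(k)\cdot\partial_r-\nabla\varphi(r)\cdot\partial_k .
\]

\begin{definition}
An energy $\mu$ is \emph{non-critical} for $P_0$ if, whenever
$\lambda_p(k)=\mu$, this eigenvalue is simple and $\nabla\lambda_p(k)\neq0$.
\end{definition}

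\subsection{Results}\label{results}

Fix an interval $[a,b]$. The hypotheses of \cite{DZ} are the following (see
Remark \ref{reading} about the third).
\begin{enumerate}
\item[(H1)] For some $\delta>n$ and all $\alpha$,
$|\partial^\alpha\varphi(r)|\le C_\alpha\langle r\rangle^{-\delta-|\alpha|}$.
\item[(H2)] Every $\mu\in[a,b]$ is non-critical for $P_0$.
\item[(H3)] If $\mu\in[a,b]$ and $(k,r)\in\Sigma_p(\mu)$, then $\lambda_p(k)$
is simple and
\[
\cH_p(r\cdot\nabla\lambda_p)=|\nabla\lambda_p(k)|^2
-\langle\lambda_p''(k)\,r,\nabla\varphi(r)\rangle>0 .
\]
\end{enumerate}
Since $r\cdot\nabla\lambda_p$ is bounded on a bounded trajectory, (H3) implies
the non-trapping condition
\begin{enumerate}
\item[(H3$'$)] If $\mu\in[a,b]$, then $\lambda_p(k)$ is simple on
$\Sigma_p(\mu)$, and no trajectory of $\cH_p$ in $\Sigma_p(\mu)$ is bounded for
$t\ge0$.
\end{enumerate}

\begin{theorem}[Weak expansion]\label{weak}
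Assume {\rm(H1)}. Then $f(P(h))-f(P_0)$ is of trace class for
$f\in C_0^\infty(\R)$. There are distributions $\gamma_j$ on $\R$ such that,
for every $N$, the family
\begin{equation}\label{weakrem}
h^{-N}\Big(h^n\xi_h'-\sum_{j<N}h^j\gamma_j\Big),\qquad 0<h\le1,
\end{equation}
is bounded in the space of distributions. Moreover
$\gamma_0=\frac{d}{d\mu}\int_{\R^n}\{\rho(\mu)-\rho(\mu-\varphi(r))\}\,dr$.
\end{theorem}

\begin{theorem}[Pointwise expansion]\label{main}
Assume {\rm(H1)}, {\rm(H2)}, and {\rm(H3)} or only {\rm(H3$'$)}. There is
$h_0>0$ such that the $\gamma_j$ and the $\xi_h'$, $0<h\le h_0$, are smooth
near $[a,b]$. For all $N$ and $l$,
\[
\sup_{\mu\in[a,b]}\Big|\partial_\mu^l\Big(\xi_h'(\mu)
-h^{-n}\sum_{j<N}\gamma_j(\mu)h^j\Big)\Big|\le C_{N,l}\,h^{N-n},
\qquad 0<h\le h_0 .
\]
\end{theorem}

\begin{remark}\label{reading}
In \cite{DZ} the energy shell is described by one simple eigenvalue
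$\lambda(k)$; we allow several. The inequality in (H3) is printed there as
$|\nabla\lambda|^2-r\nabla\varphi\,\Delta\lambda>0$. Its left side is used in
\cite[Subsection 3.4]{DZ} as the symbol of the commutator with
$r\cdot\nabla\lambda$, so $\Delta\lambda$ stands for the Hessian $\lambda''$.
For $n=1$ there is no difference. For $n\ge2$ the conclusion is false if
$\Delta\lambda$ is taken to be the scalar Laplacian (Proposition
\ref{counter}). On that reading, Theorem \ref{main} still covers every case in
which the inequality excludes trapping, as the argument of
\cite[Subsection 3.5]{DZ} requires.
\end{remark}

\subsection{Outline of the proofs}\label{outline}

The derivative $\xi_h^{(m)}$ is a multiple of the jump across the real axis of
\[
F_m(z)=\tr\big[(z-P(h))^{-m}-(z-P_0)^{-m}\big].
\]
We construct an operator $A=h^{-1}\sum g_\gamma(hx)\tau_\gamma$, a finite sum,
such that $i[P(h),A]$ is positive near the given energy. Since $A$ commutes
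with $V$, the periodic potential drops out of all the iterated commutators, and
these are bounded uniformly in $h$.

Replace $P(h)$ by the Taylor polynomial of degree $N$ in $\varepsilon$ of
$e^{-\varepsilon A}P(h)e^{\varepsilon A}$, and treat $P_0$ in the same way. By
positivity, the new resolvents are $\cO(1/\varepsilon)$ down to the real axis.
Since commutators have trace zero, only the Taylor remainder contributes to the
$\varepsilon$-derivative of the trace, which is therefore
$\cO(h^{-n}\varepsilon^{N-m-2})$. With $N=m+2$ we get $F_m=\cO(h^{-n})$.

For the weak expansion we compute the trace cell by cell, and find a Riemann
sum of a function which is smooth up to $h=0$. An interpolation between the two
results gives Theorem \ref{main}.

\section{Proofs}\label{proofs}

\subsection{Definitions and notations}

We assume (H1) throughout. We write $P_1=P(h)$ and $[X_j]_0^1=X_1-X_0$. Sobolev
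exponents $s$ are arbitrary integers, and scalar products are linear on the
left. We fix $\chi\in C_0^\infty(\R^n)$ with
$\sum_{\gamma\in\Gamma}\chi(x-\gamma)=1$, and a real
$\kappa\in C_0^\infty(\R^n)$ equal to $1$ on the unit ball.

Let $S^q$ be the set of functions $g(r)$, possibly depending on
$h\in\,]0,1]$, such that
$|\partial^\alpha g(r)|\le C_\alpha\langle r\rangle^{q-|\alpha|}$ for all
$\alpha$, uniformly in $h$. Let $\cD^q$ be the set of sums, over finite index
sets independent of $h$, of operators
\[
g(hx)D^\alpha\tau_\gamma,\qquad g\in S^q,\quad|\alpha|\le1,\quad\gamma\in\Gamma .
\]
An element of $\cD^0$ is $\cO(1):H^{s+1}\to H^s$. The next lemma holds
uniformly for bounded families of coefficients.

\begin{lemma}\label{basic}
{\rm(i)} Let $A=h^{-1}g(hx)\tau_\gamma$ with $g\in S^{q}$. Then
$[P_0,A]\in\cD^{q-1}$, and $[B,A]\in\cD^{q+q'-1}$ for $B\in\cD^{q'}$.

{\rm(ii)} If $B\in\cD^{-\delta}$, then $B:H^{s+n+2}\to H^s$ has trace norm
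$\cO(h^{-n})$. If the coefficients of $B$ vanish for $|r|\le L$, with $L\ge1$,
the trace norm is $\cO(h^{-n}L^{n-\delta})$.

{\rm(iii)} Let $Q\in P_0+\cD^0$ and let $z$ stay in a bounded set. If
$\|(z-Q)^{-1}\|_{L^2\to L^2}\le M$ with $M\ge1$, then
$(z-Q)^{-1}=\cO(M):H^s\to H^{s+2}$.
\end{lemma}

\begin{proof}
(i) Put $r=hx$. Since $A$ commutes with $V$,
\begin{align}
[P_0,A]&=-\big(2i\nabla g(r)\cdot D+h\Delta g(r)\big)\tau_\gamma,\label{c1}\\
[f(r)\tau_\beta,A]&=\Big(f(r)\frac{g(r+h\beta)-g(r)}h
-g(r)\frac{f(r+h\gamma)-f(r)}h\Big)\tau_{\beta+\gamma},\label{c2}
\end{align}
and $[D,A]=-i\nabla g(r)\tau_\gamma$. A difference quotient lowers the order of
a symbol by one.

(ii) Multiplication by $\chi$ is of trace class from $H^{s+n+1}$ to $H^s$, as
one sees with Fourier series on a cube containing its support. Hence
$\chi(\cdot-\gamma)B$ has trace norm $\cO(\langle h\gamma\rangle^{-\delta})$.
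Sum over $\gamma$.

(iii) Write $Q-z=K^{-1}-Y$, where $K=(1-\Delta)^{-1}$ and $Y$ has order one.
Iterating the resolvent identity on both sides gives
\[
(Q-z)^{-1}=\sum_{j<2l}(KY)^jK+(KY)^l(Q-z)^{-1}(YK)^l .
\]
Each factor $KY$ or $YK$ gains one derivative. Take $l=|s|+2$.
\end{proof}

If $R_j=(z-Q_j)^{-1}$ for $j=0,1$, then
\begin{equation}\label{tele}
R_1^m-R_0^m=\sum_{l=1}^mR_1^l\,(Q_1-Q_0)\,R_0^{m+1-l}.
\end{equation}
Let $m\ge n$, and let $z\notin\R$ stay in a bounded set. By \eqref{tele} and
Lemma \ref{basic}, the operator $[(z-P_j)^{-m}]_0^1$ has trace norm
$\cO(h^{-n}|\im z|^{-m-1})$. We denote its trace by $F_m(z)$.

Every $g\in C_0^\infty(\R)$ has an extension
$\tilde g\in C_0^\infty(\mathbb C)$ with
$\bar\partial\tilde g=\cO(|\im z|^\infty)$, supported as close to
$\operatorname{supp}g$ as we wish. The Helffer--Sj\"ostrand formula
\cite[Chapter 8]{DS}, after $m-1$ integrations by parts in $\re z$, reads
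\begin{equation}\label{HS}
g^{(m-1)}(P)=-\frac{(m-1)!}{\pi}\int\bar\partial\tilde g(z)\,(z-P)^{-m}\,L(dz)
\end{equation}
for self-adjoint $P$, where $L(dz)$ is Lebesgue measure. Any
$f\in C_0^\infty(\R)$ agrees with some $g^{(m-1)}$ on a half-line containing
the spectra of our operators: integrate $f$ from $+\infty$ and cut off far to
the left. So $f(P_1)-f(P_0)$ is of trace class, \eqref{ssf} defines a
distribution, and
\begin{equation}\label{rep}
(-1)^m\langle\xi_h^{(m)},g\rangle
=-\frac{(m-1)!}{\pi}\int\bar\partial\tilde g(z)\,F_m(z)\,L(dz),\qquad m\ge n .
\end{equation}

\subsection{Proof of the weak expansion}\label{secweak}

Fix $f\in C_0^\infty(\R)$. For $r\in\R^n$ and $h\in[0,1]$, the value $h=0$
included, set
\[
P_{r,h}=P_0+\varphi(r+hx),\qquad
w(r,h)=\tr\big([f(P_{r,h})-f(P_0)]\chi\big).
\]
Since $\tau_\gamma P(h)\tau_{-\gamma}=P_{h\gamma,h}$, we have for $h>0$
\begin{equation}\label{cells}
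\tr[f(P(h))-f(P_0)]=\sum_{\gamma\in\Gamma}w(h\gamma,h).
\end{equation}
We claim that $w$ is smooth on $\R^n\times[0,1]$ and that
\begin{equation}\label{west}
|\partial_{r,h}^\alpha w(r,h)|\le C_\alpha\langle r\rangle^{-\delta}.
\end{equation}

For $t\ge0$ let $H^s_t=\langle x\rangle^{-t}H^s$. Put $R=(z-P_{r,h})^{-1}$ and
$y=|\im z|>0$, with $z$ bounded. We use three facts.
\begin{enumerate}
\item[(a)] $\chi:L^2\to H^{-n-1}_t$ is of trace class for every $t$.
\item[(b)] $R=\cO(y^{-1-t}):H^s_t\to H^{s+2}_t$. Indeed, let
$\omega=\langle cyx\rangle^t$. Then
$\omega P_{r,h}\omega^{-1}-P_{r,h}=\cO(cy):H^{s+1}\to H^s$. For a small
constant $c$, Lemma \ref{basic}(iii) and a Neumann series give
$\omega R\omega^{-1}=\cO(1/y):H^s\to H^{s+2}$.
\item[(c)] Multiplication by $\partial^\alpha_{r,h}[\varphi(r+hx)]$ is
$\cO(\langle r\rangle^{-\delta}):H^s_{t+\delta+|\alpha|}\to H^s_t$, because
$\langle r+hx\rangle^{-\delta}\le
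C\langle r\rangle^{-\delta}\langle x\rangle^\delta$.
\end{enumerate}
By these facts, the resolvent identity and Taylor's formula for $\varphi$, the
operator $(R^n-(z-P_0)^{-n})\chi$ is a smooth function of $(r,h)$ in trace
norm. This operator and each of its derivatives are finite sums of products of
at least $n$ resolvents and at least one multiplier of type (c), with $\chi$ on
the right. Since $2n\ge n+1$, each product has trace norm
$\cO(\langle r\rangle^{-\delta}y^{-K})$ for some $K$. Now \eqref{HS} with $m=n$
proves the claim.

By \eqref{cells}, \eqref{west} and Poisson's summation formula,
\[
-h^n\langle\xi_h',f\rangle=\frac1{|E|}\int w(r,h)\,dr+\cO(h^\infty).
\]
The integral is a smooth function of $h\in[0,1]$, and its Taylor coefficients
at $0$ define the numbers $\langle\gamma_j,f\rangle$. By the Banach--Steinhaus
theorem, the $\gamma_j$ are distributions and \eqref{weakrem} is bounded.
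Finally, $P_{r,0}=P_0+\varphi(r)$ is periodic, so the Floquet decomposition
gives
\[
w(r,0)=|E|\int\big[f(\mu+\varphi(r))-f(\mu)\big]\,d\rho(\mu).
\]
This is the formula for $\gamma_0$, and Theorem \ref{weak} is proved. \qed

\subsection{A positive commutator}\label{seccomm}

From now on the hypotheses of Theorem \ref{main} hold and $\mu\in[a,b]$ is
fixed. Let $X=\R^n\cup\{\infty\}$ be the one-point compactification, put
$\varphi(\infty)=0$, and let
\[
K_p=\{(k,r)\in\T^*\times X;\ \lambda_p(k)+\varphi(r)=\mu\}.
\]
These sets are compact and only finitely many are non-empty. They are disjoint,
because $\lambda_p(k)$ is simple on $K_p$. If $G(k,r)$ is smooth and equal to
$r\cdot v(k)$ for large $|r|$, then $\cH_pG$ is continuous on $K_p$, with the
value $v\cdot\nabla\lambda_p$ at $r=\infty$.

\begin{lemma}\label{escape}
There is a real-valued finite sum
$G(k,r)=\sum_{\gamma\in\Gamma}g_\gamma(r)e^{i\gamma\cdot k}$ such that
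$\cH_pG>0$ on $K_p$ for every $p$. Each $g_\gamma$ is smooth and coincides with
a linear function $g^0_\gamma$ for large $|r|$.
\end{lemma}

\begin{proof}
Choose smooth real functions $\chi_p(k,r)$, independent of $r$ for large $|r|$
and with disjoint supports, such that $\chi_p=1$ near $K_p$ and $\lambda_p(k)$
is simple on $\operatorname{supp}\chi_p$. Take $\chi_p=0$ if $K_p$ is empty.
Under (H2) and (H3), the function
\[
G=\sum_p\chi_p(k,r)\;r\cdot\nabla\lambda_p(k)
\]
satisfies $\cH_pG>0$ on $K_p$. The Fourier series in $k$ of $\nabla_rG$ and of
$\langle r\rangle^{-1}\nabla_kG$ converge uniformly in $(k,r)$. So a long
symmetric partial sum of the series of $G$ has the required properties.

If only (H3$'$) holds, we correct $G$ on a compact set before truncating. We
work on $\Sigma_p(\mu)$, which is a smooth hypersurface since $\cH_p$ has no
zero there. By (H2) there is $R$ such that $\cH_pG\ge c>0$ for $|r|\ge R$.
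Choose $0\le\theta\in C_0^\infty(\{|r|<R\})$ with $\cH_pG+\theta\ge c'>0$.
Since $\cH_p|r|^2=2G$, the open set $\{|r|>R,\ G>0\}$ is forward invariant, and
every trajectory, being unbounded, enters it. Hence
$S=\int_0^\infty\theta\circ\exp(t\cH_p)\,dt$ is locally an integral over a
bounded time interval. It is smooth, it is bounded by its maximum on
$\{|r|\le R\}$, and $\cH_pS=-\theta$. For large $L$,
\[
\cH_p\big(G-\kappa(r/L)S\big)=\cH_pG+\theta+\cO(1/L)\ge c'/2 .
\]
For each $p$, subtract from $G$ a compactly supported smooth extension of
$\kappa(r/L)S$, multiplied by $\chi_p$.
\end{proof}

The conjugate operators for $P_1$ and $P_0$ are
\[
A_1=h^{-1}\sum_\gamma g_\gamma(hx)\tau_\gamma,\qquad
A_0=h^{-1}\sum_\gamma g^0_\gamma(hx)\tau_\gamma .
\]
We need them only on the Schwartz space, where all commutators are computed.

\begin{proposition}\label{mourre}
There are $c,M,h_0>0$ such that, for $j=0,1$, $0<h\le h_0$ and $u\in H^2$,
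\begin{equation}\label{M}
\re\langle i[P_j,A_j]u,u\rangle+M\|(P_j-\mu)u\|^2\ge c\|u\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{c1} and \eqref{c2}, the operator $i[P_1,A_1]$ is obtained, modulo
$h\cD^0$, by putting $r=hx$ in the coefficients of
\[
C_r=\sum_\gamma\big(2\nabla g_\gamma(r)\cdot D
-i\,g_\gamma(r)\,\gamma\cdot\nabla\varphi(r)\big)\tau_\gamma .
\]
These coefficients are continuous on $X$, and $C_\infty=i[P_0,A_0]$. For fixed
$r$ the operator $C_r$ is periodic, with fibres
$C_r(k)=2\nabla_rG\cdot(D_y+k)-\nabla\varphi\cdot\nabla_kG$.

We first show that there are $c_1,M_1>0$ such that
\begin{equation}\label{frozen}
\langle C_r(k)u,u\rangle+M_1\|(P_0(k)+\varphi(r)-\mu)u\|^2\ge c_1\|u\|^2
\end{equation}
for $(k,r)\in\overline{E^*}\times X$ and $u\in H^2(\T)$. Otherwise there are
points $(k_l,r_l)$ and unit vectors $u_l$ with
\[
\langle C_{r_l}(k_l)u_l,u_l\rangle+l\,t_l^2\le1/l,\qquad
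t_l=\|(P_0(k_l)+\varphi(r_l)-\mu)u_l\|.
\]
The first term is $\cO(\|u_l\|_{H^2})=\cO(1+t_l)$. So $t_l\to0$ and $u_l$ is
bounded in $H^2(\T)$. Along a subsequence, $(k_l,r_l)\to(k,r)$ and
$u_l\to\Phi$ in $H^1(\T)$. Then $(k,r)$ lies in some $K_p$, the vector $\Phi$
is a normalized eigenfunction for $\lambda_p(k)$, and
$\langle C_r(k)\Phi,\Phi\rangle\le0$. But by \eqref{FH} this number is
$\cH_pG(k,r)>0$. This proves \eqref{frozen}. Integrating in $k$, we get
\[
q_r(u):=\langle C_ru,u\rangle+M_1\|(P_0+\varphi(r)-\mu)u\|^2\ge c_1\|u\|^2,
\qquad u\in H^2(\R^n).
\]
For $r=\infty$ this is \eqref{M} with $j=0$.

For $j=1$ we use the usual localization by a quadratic partition of unity. Let
$q(u)$ be the left side of \eqref{M} with $M=M_1$, and let $\eta>0$. Since $X$
is compact, there are finitely many smooth real functions $\theta_l$, constant
near infinity, with $\sum\theta_l^2=1$, such that $\varphi$ and the
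coefficients of $C_r$ vary by at most $\eta$ on each
$\operatorname{supp}\theta_l$. Pick $r_l\in\operatorname{supp}\theta_l$ and put
$u_l=\theta_l(hx)u$. The commutators of $\theta_l(hx)$ with $\Delta$ and with
elements of $\cD^0$ are $\cO_\eta(h):H^2\to L^2$. Therefore
\[
q(u)=\sum_lq(u_l)+\cO_\eta(h)\|u\|_{H^2}^2,\qquad
\sum_l\|u_l\|_{H^2}^2=(1+\cO_\eta(h))\|u\|^2_{H^2}.
\]
Also $q(u_l)=q_{r_l}(u_l)+\cO(\eta+h)\|u_l\|_{H^2}^2$. Hence
\[
q(u)\ge c_1\|u\|^2-(C\eta+C_\eta h)\|u\|^2_{H^2}.
\]
Since $\|u\|_{H^2}\le C(\|u\|+\|(P_1-\mu)u\|)$, we obtain \eqref{M} by choosing
first $\eta$ and then $h_0$ small.
\end{proof}

\subsection{A trace estimate up to the real axis}\label{sectrace}

Let $\Omega$ be the disc $\{z;\ M|z-\mu|^2<c/2\}$, with the constants of
Proposition \ref{mourre}. Note that neither $\Omega$ nor $h_0$ depends on the
integer $m$ below.

\begin{proposition}\label{key}
For every $m\ge n$ we have $|F_m(z)|\le C_mh^{-n}$, uniformly for
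$z\in\Omega\setminus\R$ and $0<h\le h_0$.
\end{proposition}

\begin{proof}
Since $F_m(\bar z)=\overline{F_m(z)}$, we may assume $\im z>0$.

\smallskip
\emph{The deformation.} Put $B_{j,0}=P_j$ and $B_{j,l+1}=[B_{j,l},A_j]$. The
coefficients of $A_1-A_0$ have compact support, and
\[
B_{1,l+1}-B_{0,l+1}=[B_{1,l}-B_{0,l},A_1]+[B_{0,l},A_1-A_0].
\]
So Lemma \ref{basic}(i) gives, by induction, $B_{j,l}\in\cD^0$ for $l\ge1$ and
$B_{1,l}-B_{0,l}\in\cD^{-\delta}$ for $l\ge0$. Let $N=m+2$ and, for
$0\le\varepsilon\le1$,
\begin{equation}\label{Q}
Q_j=\sum_{l=0}^N\frac{\varepsilon^l}{l!}B_{j,l},\qquad\text{so that}\qquad
\partial_\varepsilon Q_j=[Q_j,A_j]-\frac{\varepsilon^N}{N!}B_{j,N+1}.
\end{equation}

\smallskip
\emph{The resolvents.} Suppose that $\|u\|=1$ and
$\|(z-Q_j)u\|\le\varepsilon$. Then $\|u\|_{H^2}=\cO(1)$, and so
$\|(P_j-\mu)u\|\le|z-\mu|+\cO(\varepsilon)$. By \eqref{M},
\[
\im\langle(z-Q_j)u,u\rangle
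=\im z+\varepsilon\re\langle i[P_j,A_j]u,u\rangle+\cO(\varepsilon^2)
\ge\tfrac12c\,\varepsilon-\cO(\varepsilon^2).
\]
Hence there are $\varepsilon_0,c'>0$, independent of $z$ and $h$, such that
$\|(z-Q_j)u\|\ge c'\varepsilon\|u\|$ for all $u\in H^2$ and
$\varepsilon\le\varepsilon_0$. The operator $z-Q_j:H^2\to L^2$ is invertible
for $\varepsilon$ near $0$. By this estimate and continuity, it remains so on
$[0,\varepsilon_0]$. By Lemma \ref{basic}(iii),
\begin{equation}\label{R}
R_j:=(z-Q_j)^{-1}=\cO(1/\varepsilon):H^s\to H^{s+2},\qquad
0<\varepsilon\le\varepsilon_0 .
\end{equation}

\smallskip
\emph{The trace.} By \eqref{tele} and Lemma \ref{basic}(ii), the function
$F(\varepsilon)=\tr[R_j^m]_0^1$ is $C^1$ on $[0,\varepsilon_0]$. We have
$F(0)=F_m(z)$ and, by \eqref{R}, $F(\varepsilon_0)=\cO(h^{-n})$. It remains to
show that $F'(\varepsilon)=\cO(h^{-n})$.

For a pair $Y_0,Y_1\in\cD^0$ with $Y_1-Y_0\in\cD^{-\delta}$, set
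\[
T(Y_j)=\tr\sum_{l=1}^m\big[R_j^l\,Y_j\,R_j^{m+1-l}\big]_0^1 .
\]
Change the index from $1$ to $0$ one factor at a time, using
$R_1-R_0=R_1(Q_1-Q_0)R_0$. Each resulting product contains at most $m+2$
resolvents, and one factor $Q_1-Q_0$ or $Y_1-Y_0$, which lies in
$\cD^{-\delta}$. The other factors together gain at least $2m+2\ge n+2$
derivatives. So Lemma \ref{basic}(ii) and \eqref{R} give
\begin{equation}\label{T}
T(Y_j)=\cO(h^{-n}\varepsilon^{-m-2}).
\end{equation}

Next we show that
\begin{equation}\label{zero}
T([Q_j,A_j])=0 .
\end{equation}
Fix $h$, $z$ and $\varepsilon$. For large $L$ write $A_j=A_j^L+A'$, where
$A^L_j=\kappa(hx/L)A_j$ and $A'$ does not depend on $j$. The operator $A_j^L$
is bounded on every $H^s$, and
\[
\sum_{l=1}^mR_j^l\,[Q_j,A_j^L]\,R_j^{m+1-l}=R_j^mA_j^L-A_j^LR_j^m .
\]
Both products on the right are of trace class, since $2m\ge n+1$. They
therefore have the same trace \cite[Corollary 3.8]{Si}. Thus
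$T([Q_j,A_j])=T(Y_j)$ with $Y_j=[Q_j,A']$, for all large $L$. The coefficients
of $hA'$ are bounded in $S^1$ as $L\to\infty$. So $Y_j$ is bounded in $\cD^0$,
and $Y_1-Y_0=[Q_1-Q_0,A']$ is bounded in $\cD^{-\delta}$. Their coefficients
vanish for $|r|\le L/2$. Hence $Y_j\to0$ strongly from $H^{s+1}$ to $H^s$, and
$Y_1-Y_0\to0$ in the trace norm of Lemma \ref{basic}(ii). Each product in the
proof of \eqref{T} contains either $Y_1-Y_0$, or one $Y_j$ and a fixed factor
of trace class. So $T(Y_j)\to0$, which proves \eqref{zero}.

Since $\partial_\varepsilon R_j=R_j(\partial_\varepsilon Q_j)R_j$, we conclude
from \eqref{Q}, \eqref{T} and \eqref{zero} that
\[
F'(\varepsilon)=T(\partial_\varepsilon Q_j)
=-\frac{\varepsilon^{m+2}}{(m+2)!}\,T(B_{j,N+1})=\cO(h^{-n}).\qedhere
\]
\end{proof}

\subsection{Proof of the pointwise expansion}

Let $g\in C_0^\infty(\Omega\cap\R)$, and take $\tilde g$ supported in $\Omega$.
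By Green's formula, the integral in \eqref{rep} is the limit as $y\searrow0$ of
\[
\frac1{2i}\int_\R\big\{(\tilde gF_m)(t+iy)-(\tilde gF_m)(t-iy)\big\}\,dt .
\]
So Proposition \ref{key} gives
$|\langle\xi_h^{(m)},g\rangle|\le C_mh^{-n}\|g\|_{L^1}$. Covering $[a,b]$ by
finitely many discs $\Omega$, we obtain an open interval $I\supset[a,b]$ and
$h_0>0$ such that
\begin{equation}\label{apriori}
\|\xi_h^{(m)}\|_{L^\infty(I)}\le C_mh^{-n},\qquad 0<h\le h_0,
\end{equation}
for all $m\ge n$. The same then holds for $1\le m<n$. Indeed, $h^n\xi_h'$ is an
iterated integral of $h^n\xi_h^{(n)}$ plus a polynomial of degree less than
$n$. By Theorem \ref{weak} this polynomial is bounded as a distribution, so its
coefficients are bounded.

We finish with an interpolation of a familiar kind. Let
$\psi\in C_0^\infty(I)$ be equal to $1$ near $[a,b]$, and let $U_N(t;h)$ be the
Fourier transform of $\psi\,(h^n\xi_h'-\sum_{j<N}h^j\gamma_j)$. By Theorem
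\ref{weak} there are numbers $s_N$ such that
\begin{equation}\label{U1}
|U_N(t;h)|\le C_Nh^N\langle t\rangle^{s_N}.
\end{equation}
We show by induction on $N$ that $\psi\gamma_j$ is smooth for $j<N$. If this
holds for some $N\ge0$, then \eqref{apriori} gives
\begin{equation}\label{U2}
|U_N(t;h)|\le C_{N,l}\langle t\rangle^{-l}\qquad\text{for all }l .
\end{equation}
The function $\widehat{\psi\gamma_N}=h^{-N}(U_N-U_{N+1})$ does not depend on
$h$. By \eqref{U1} and \eqref{U2} it is
\[
\cO\big(h^{-N}\langle t\rangle^{-(N+1)l}+h\langle t\rangle^{s_{N+1}}\big)
\qquad\text{for all }l .
\]
The choice $h=h_0\langle t\rangle^{-l}$ shows that it decreases rapidly. So
$\psi\gamma_N$ is smooth.

Thus \eqref{U2} holds for every $N$. The geometric mean of \eqref{U1} and
\eqref{U2} gives
\[
|U_{2N}(t;h)|\le C_{N,l}\,h^N\langle t\rangle^{(s_{2N}-l)/2}
\qquad\text{for all }l .
\]
Hence $\psi\,(h^n\xi_h'-\sum_{j<2N}h^j\gamma_j)$ is $\cO(h^N)$ together with
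all its derivatives. So are the terms with $N\le j<2N$, and Theorem \ref{main}
follows. \qed

\begin{remark}
The extension stated in \cite[Remark 2.4]{DZ}, to real potentials
$\varphi(r;h)\sim\varphi(r)+h\varphi_1(r)+\cdots$ in $S^{-\delta}$, has the
same proof. In Subsections \ref{seccomm} and \ref{sectrace} the extra terms lie
in $h\cD^{-\delta}$ and affect no estimate. Subsection \ref{secweak} applies as
it stands to the first $N$ terms of the expansion. The remainder changes the
trace by $\cO(h^{N-n})$, by \eqref{tele}, \eqref{HS} and Lemma \ref{basic}.
\end{remark}

\appendix
\section{The third hypothesis}\label{app}

\begin{proposition}\label{counter}
Let $n\ge2$, and replace the inequality in {\rm(H3)} by
\begin{equation}\label{lit}
|\nabla\lambda_p(k)|^2-\big(r\cdot\nabla\varphi(r)\big)\,
\tr\lambda_p''(k)>0 .
\end{equation}
There are $V$, $\varphi$ and $[a,b]$ which satisfy the three hypotheses so
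modified, and for which $\xi_h'$ is not $\cO(h^{-n})$ in $L^\infty(]a,b[)$ as
$h\searrow0$.
\end{proposition}

\begin{proof}
The point is that \eqref{lit} allows a stable Bloch oscillation. We write
$x=(x',x_n)$.

\smallskip
\emph{The periodic potential.} Take $0\ge W_0\in C_0^\infty(\R)$,
$W_0\not\equiv0$. Let $e_0<0$ be the lowest eigenvalue of $D^2+W_0$, and choose
$e_0<a<b<0$ with no other eigenvalue $\le b$. Put
$W=\sum_{j\in\mathbb Z}W_0(\cdot-jL)$ with $L$ large. Computing the monodromy
matrix in the basis $e^{\pm\omega x}$, one finds that the negative eigenvalues
$\nu=-\omega^2$ of $H(k)=(D+k)^2+W$ are the roots of
\[
\alpha(\nu)=2e^{-\omega L}\cos(kL)-e^{-2\omega L}\beta(\nu).
\]
Here $\alpha$ and $\beta$ are analytic and independent of $L$. The zeros of
$\alpha$ are simple and are the eigenvalues of $D^2+W_0$. So, for large $L$,
$H(k)$ has exactly one eigenvalue $e(k)\le b$. It is simple, and $e\to e_0$ in
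$C^2$ as $L\to\infty$. Let $\sigma=\min(a-e_0,1)/10$, and fix $L$ such that
$|e''|<1$ and $|e-e_0|<\sigma$. Denote the mean of $e$ by $\bar e$.

Put $V(x)=W(x_n)$ and $\Gamma=\ell\,\mathbb Z^{n-1}\times L\mathbb Z$, with
$(\pi/\ell)^2>b-\min e$. Any eigenvalue $\le b$ of $P_0(k)$ is simple, and
equals $\lambda_1(k)=|k'|^2+e(k_n)$ for $k$ in the centred cell. There
$\tr\lambda_1''>0$. Since $a>\max e$, (H2) holds.

\smallskip
\emph{The perturbation.} Let $J=\{r'=0,\ |r_n-1|\le3\sigma\}$ and
$d=\frac12(a+b)-\bar e$. There is $\varphi>0$ satisfying (H1) such that
\[
\varphi(0)>b-\min e,\qquad r\cdot\nabla\varphi<0\ \text{ for }r\ne0,\qquad
\varphi=d+1-r_n+|r'|^2\ \text{ near }J .
\]
To see this, start from a radial function which has the first two properties
and equals $d+1-|r|$ near $J$. Add $|r|-r_n+|r'|^2$, multiplied by a cutoff in
$r_n$ and a cutoff in $r'/\epsilon$. This changes $r\cdot\nabla\varphi$ only
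near $J$, and only by $\cO(\epsilon^2)$. For every $s$ near $1$, the potential
$s\varphi$ satisfies the modified hypotheses. Put $P^s=P_0+s\varphi(hx)$, and
let $\xi_{h,s}$ be its SSF.

\smallskip
\emph{Quasimodes.} We recall the Wannier--Stark construction (see \cite{Ne}).
Let $\Theta'=e-\bar e$, and consider
\[
u(x_n)=\int_0^{2\pi/L}e^{ikx_n-i\Theta(k)/(sh)}\sum_jh^jv_j(k,x_n)\,dk,
\]
where $v_j$ is periodic in $x_n$ and $e^{ikx_n}v_j$ is periodic in $k$. The
formal equation $(D^2+W-shx_n)u=(\bar e+\sum_{l\ge1}\nu_lh^l)u$ becomes
\[
(H(k)-e(k))v_0=0,\qquad
(H(k)-e(k))v_{j+1}=is\,\partial_kv_j+\sum_{l=1}^{j+1}\nu_lv_{j+1-l}.
\]
Take for $v_0$ a normalized eigenfunction, with the phase chosen so that
$\langle is\,\partial_kv_0,v_0\rangle$ is a constant $-\nu_1$. For $j\ge1$, the
solvability condition says that
$is\,\partial_k\langle v_j,v_0\rangle+\nu_{j+1}$ equals a known periodic
function. We solve it by taking for $\nu_{j+1}$ the mean of that function.

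Truncation gives quasimodes of any order. By non-stationary phase they are
negligible for $|hx_n|\ge3\sigma$. Translate by the multiple of $L$ nearest to
$1/h$, multiply by the oscillator ground state $e^{-\sqrt s\,h|x'|^2/2}$, and
cut off to $hx$ near $J$. We obtain unit vectors $u_h$ and real numbers
$\mu_h\to\bar e+sd\in\,]a,b[$ such that
\begin{equation}\label{qm}
\|(P^s-\mu_h)u_h\|=\cO(h^{2n+1}),\qquad\|\varphi(hx)^{1/2}u_h\|\ge c>0 .
\end{equation}

\smallskip
\emph{Conclusion.} Suppose that $\xi'_{h,s}=\cO(h^{-n})$ on $]a,b[$ for every
$s$ near $1$. Then for some $C$ the set of $s$ such that
$|\xi'_{h,s}|\le Ch^{-n}$ on $]a,b[$ for all $h\le1/C$ is uncountable. It
therefore contains a point $s$ and other points $s'$ arbitrarily close to it.
Put $\eta=|s'-s|$ and choose $h$ by $h^{2n+1}=\eta$. Consider the positive
measure
\[
\langle\zeta,f\rangle=\int_{[s,s']}\tr\big(\varphi(hx)f(P^t)\big)\,dt .
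\]
Differentiating \eqref{rep} in the coupling constant gives
$\zeta'=\pm(\xi'_{h,s'}-\xi'_{h,s})$; this is the Birman--Solomyak formula
\cite{BS}. So on $]a,b[$ the measure $\zeta$ has a density with Lipschitz
constant $2Ch^{-n}$. By Lemma \ref{basic} its mass there is
$\cO(\eta h^{-n})=\cO(h^{n+1})$.

Let $\Pi_t$ be the spectral projection of $P^t$ for $[\mu_h-K\eta,\mu_h+K\eta]$.
By \eqref{qm}, $\|u_h-\Pi_tu_h\|=\cO(1/K)$ for $t\in[s,s']$. For a large fixed
$K$ it follows that
\[
\tr(\varphi(hx)\Pi_t)\ge\|\varphi(hx)^{1/2}\Pi_tu_h\|^2\ge c^2/4 .
\]
So the density of $\zeta$ is at least $c^2/(8K)$ at some point of that
interval. By the Lipschitz bound, the mass of $\zeta$ on $]a,b[$ is at least
$c'h^n$ for some $c'>0$. This is a contradiction as $s'\to s$.
\end{proof}

\end{document}
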